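# Routing random requests with doubly logarithmic overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Requests arrive one at a time in a network with $m$ edges, and each must be given a route on arrival. Against an adversary, the best on-line algorithm exceeds the optimal congestion by a factor of order $\log m$. When the requests are independent samples from a known distribution, randomized rounding improves this only to $\log m/\log\log m$. Yet in balls-and-bins processes and in a few special networks, the freedom to choose brings the factor down to $\log\log m$. We ask whether this holds for every network and every distribution. We prove that if routes have at most $d$ edges, then an on-line algorithm comes within a factor $O(\log\log m+\log d)$ of the expected off-line optimum. This is best possible for routes of polylogarithmic length, and within a factor $O(\log\log d)$ of best possible for longer routes. In particular, on every bounded-degree expander the factor is $O(\log\log m)$, with no restriction on the routes or on the distribution.

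## 1 Introduction

In the *virtual circuit routing* problem, requests for connections arrive one by one in a network with $m$ edges. Each request must be assigned a route immediately and permanently. The goal is to minimize the *congestion*, which is the largest ratio between the traffic on an edge and its capacity. Aspnes, Azar, Fiat, Plotkin and Waarts [1] gave an on-line algorithm whose congestion is $O(\log m)$ times the off-line optimum. They also showed that this is best possible when an adversary chooses the requests.

Now suppose that the requests are drawn independently from a known distribution. One can then route the expected demand fractionally and let every request pick its route at random from this solution, following Raghavan and Thompson [12]. This loses a factor $O(\log m/\log\log m)$. Such a rule ignores the current loads; see [5] for more on oblivious rules for random demands.

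Looking at the loads can help a great deal. Azar, Broder, Karlin and Upfal [2] proved that if each of $m$ balls goes to the less loaded of two random bins out of $m$, then the maximum load is $(1+o(1))\log_2\log m$, and no on-line rule does better. Doubly logarithmic bounds were later obtained for routing in particular networks, such as butterflies [4] and complete graphs with two-edge routes [10]. These proofs rely on the symmetry of the network and of the traffic.

Much less is known without symmetry. Kenthapadi and Panigrahy [7] treated balls whose two bins form a random edge of a regular graph. Bansal, Prabhu, Singla and Sundaram [3] recently obtained an $O(\log\log m)$-competitive algorithm for an arbitrary graph, and showed that the greedy rule fails there. Their theorem is the closest earlier result to ours. In the language of routing, it concerns requests with two routes of one edge each. To our knowledge, no bound better than $O(\log m/\log\log m)$ was known for general routing instances, even with routes of two edges.

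### 1.1 Our Contribution

Let $E$ be a set of $m\ge 3$ edges with capacities $c_e\ge1$. There is a finite set of *types*. Type $j$ has a bandwidth $\beta_j\in(0,1]$ and a nonempty list of *routes*, each of which is a nonempty set of at most $d$ edges. The lists may be arbitrarily long, and the routes need not be paths, so multicast trees are allowed.

A sequence of $n$ requests arrives, with types drawn independently from a common distribution. The algorithm knows $n$ and the distribution. Let $\mathrm{OPT}$ be the least congestion with which the whole sequence can be routed in hindsight. Let $\mathrm{OPT}^*\le \mathrm{OPT}$ be the least congestion when each request may be split among its routes.

**Theorem 1.1.** *There is an absolute constant $C$ such that, for every instance and every $k\ge\max\{1,\mathbb E[\mathrm{OPT}^*]\}$, a randomized on-line algorithm assigns one route to each request and has expected congestion at most*
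$$Ck\,(\log\log m+\log d).$$

The bound does not depend on the number of requests, the number of types, or the length of the lists. Given $k$, the algorithm solves one explicit linear program per request.

Call an instance *unit* if all bandwidths and capacities equal 1. In a unit instance $\mathrm{OPT}\ge1$. Thus Theorem 1.1 bounds the *competitive ratio*, that is, the expected on-line congestion divided by $\mathbb E[\mathrm{OPT}]$. The next result shows that the ratio must grow with both $m$ and $d$. Its first term comes from [2].

**Theorem 1.2.** *For all $1\le d\le m$ there is a unit instance on which every on-line algorithm has competitive ratio*
$$\Omega\Big(\log\log m+\frac{\log d}{\log\log 3d}\Big).$$

So the optimal ratio is $\Theta(\log\log m)$ whenever $d\le(\log m)^{O(1)}$. In a well-connected network the restriction to such routes costs only a constant factor.

**Corollary 1.3.** *Consider an undirected graph with $m$ edges, maximum degree $\Delta$ and edge expansion $\alpha>0$. Suppose that capacities and bandwidths equal 1, and that each request is a pair of distinct vertices which may be joined by any path. For every distribution of requests there is an on-line algorithm with competitive ratio $O(\log\log m+\log(\Delta/\alpha))$.*

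For bounded-degree expanders, hypercubes and butterflies, this ratio is $O(\log\log m)$.

### 1.2 Preliminaries

It is convenient to replace routes by their load vectors. In a *vector instance* with parameters $d\ge 1$ and $0<\gamma\le1$, each type $j$ has a finite nonempty set $\mathcal A_j$ of nonzero vectors in $[0,1]^E$. Each $a\in\mathcal A_j$ has at most $d$ nonzero coordinates, and these satisfy
$$\gamma/c_e\le a_e\le 1/c_e ,$$
where $c_e\ge 1$. At each of $n$ steps, independently, a request of type $j$ arrives with probability $\pi_j>0$. With the remaining probability $1-\sum_j\pi_j$, nothing arrives. A request of type $j$ must be assigned a vector of $\mathcal A_j$. The congestion is the largest coordinate of the sum of the assigned vectors.

Let $L\ge1$ be the absolute constant of Theorem 3.1 below. Most of the paper is devoted to the following statement, from which we deduce Theorem 1.1 in Section 6.

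**Theorem 1.4.** *On every vector instance with $\mathbb E[\mathrm{OPT}^*]\le 1/(3L)$, the on-line algorithm **Route** has expected congestion $O(\log\log m+\log(d/\gamma))$.*

Write $\mu_j=n\pi_j$ for the expected number of requests of type $j$. A *plan* $x$ consists of a probability distribution $(x_{j,a})_{a\in\mathcal A_j}$ for each type $j$. To route a request of type $j$ *according to* $x$ is to assign it the vector $a$ with probability $x_{j,a}$.

**Claim 1.5.** *If $\mathbb E[\mathrm{OPT}^*]\le1$, then some plan $x^0$ satisfies $\sum_{j,a}\mu_jx^0_{j,a}a_e\le1$ for every edge $e$. Suppose moreover that all coordinates of all vectors are at most $\delta$. Then the congestion $M$ obtained by routing every request according to such a plan satisfies*
$$\mathbb E\exp(M/\delta)\le m\exp(2/\delta).$$

*Proof.* Fix an optimal fractional routing for each request sequence. Let $X_{j,a}$ be the total weight that it gives to $a$ from requests of type $j$, and put $x^0_{j,a}=\mathbb E[X_{j,a}]/\mu_j$. This is a plan, and $\sum_{j,a}\mu_jx^0_{j,a}a_e\le\mathbb E[\mathrm{OPT}^*]\le 1$.

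Under such a plan, the load of an edge is a sum of independent variables in $[0,\delta]$ with total mean at most 1. Since $\exp(u)\le1+2u$ on $[0,1]$, the expectation of $\exp(\text{load}/\delta)$ is at most $\exp(2/\delta)$. Now sum over the edges. ∎

We call $x^0$ the *default plan*.

### 1.3 Organization of the Paper

Section 2 defines the algorithm, and Section 3 outlines its analysis. Section 4 studies the prices that the algorithm maintains and constructs a potential function. Section 5 shows that the algorithm can continue as long as the potential is small, and proves Theorem 1.4. Section 6 returns to routing and proves the three results of Section 1.1.

**Notation.** All logarithms are natural unless a base is shown. For vectors indexed by $E$, we write $\langle y,a\rangle=\sum_ey_ea_e$ and $\|y\|=\sum_e|y_e|$. For a set $H$ of types, $\mu(H)=\sum_{j\in H}\mu_j$. For a collection $S$ of requests, $\mathrm{OPT}^*(S)$ is its least fractional congestion, and $S$ is *feasible* if $\mathrm{OPT}^*(S)\le1$. The function $\mathrm{OPT}^*$ is monotone and subadditive, and a single request is always feasible. We have not optimized the constants.

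## 2 The Routing Rule

Set
$$\kappa=\frac18,\qquad \Lambda=500\big(4+2\log(d/\gamma)\big),\qquad \sigma=\frac{\kappa\Lambda}{n},\qquad b=\frac1{8d\log m}.$$
The algorithm **Route** maintains a *price* for each edge. The price vector after step $t$ is denoted by $z^t$, and initially $z^0_e=b$ for all $e$. A plan $x$ is *safe* for a price vector $z$ if
$$\sum_{j}\sum_{a\in\mathcal A_j}\mu_j\,x_{j,a}\,a_e\exp\langle z,a\rangle\le\Lambda\qquad\text{for every } e\in E. \tag{1}$$
Thus a safe plan may use an expensive vector, but only at a rate exponentially small in its price. Finding a safe plan is a linear program.

### 2.1 Step I

Before step $t$, look for a plan that is safe for $z^{t-1}$. If there is one, route the arriving request according to it. Let $a$ be the assigned vector, with $a=0$ if nothing arrives. Update every price by
$$z^t_e=z^{t-1}_e\cdot\frac{1+\kappa a_e}{1+\sigma}. \tag{2}$$

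### 2.2 Step II

If at some step no safe plan exists, freeze the prices. Route the current request and all later ones according to the default plan.

## 3 Proof Outline

Prices that are exponential in the load are the classical tool of on-line routing [1]. An upper bound on the prices that is polynomial in $m$ gives logarithmic congestion. We will keep all prices of order $\log m$. The proof has two phases.

### 3.1 Phase 1: Control the prices

Condition (1) makes $\exp\langle w,z^t\rangle$ a supermartingale for every $w\in[0,8]^E$ simultaneously. Taking $w$ to be a coordinate vector shows that the largest price is $O(\log m)$ in expectation. Since prices start at $b$, this bounds the congestion created in Step I.

### 3.2 Phase 2: Show that a safe plan exists

The main task is to show that Step II is rarely reached. A bound on the expected demand alone cannot suffice. If $m$ balls have one random bin each, then every bin has expected load 1, but the maximum load has order $\log m/\log\log m$. We must use the hypothesis that the *sampled* requests are feasible.

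For this we use the theorem of Park and Pham [11, Theorem 1.2], conjectured by Talagrand. For a finite set $\Omega$, let $\Omega_p$ be the random subset containing each element independently with probability $p$.

**Theorem 3.1 (Park–Pham).** *There is an absolute constant $L\ge 1$ with the following property. Let $0<p<1$, let $\mathcal W$ be a collection of nonnegative vectors indexed by a finite set $\Omega$, and put $f(S)=\sup_{w\in\mathcal W}\sum_{i\in S}w_i$. Suppose that $0<\mathbb Ef(\Omega_p)<\infty$. Then there is a family $\mathcal G$ of subsets of $\Omega$ with $\sum_{G\in\mathcal G}p^{|G|}\le1/2$, such that every $S\subseteq\Omega$ with $f(S)\ge L\,\mathbb Ef(\Omega_p)$ contains a member of $\mathcal G$.*

This gives a small family of obstructions to feasibility. We take the load vectors of unions of obstructions as our vectors $w$, and combine the resulting supermartingales into one potential $\Psi$. The algorithm never needs to compute $\mathcal G$ or $\Psi$.

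Suppose that $\Psi(z)\le1$ but no safe plan exists. Duality then gives a set of types all of whose vectors are costly. The smallness of $\Psi$ forces obstructions to be very rare among requests of these types. As a result, we can repeatedly double a random sample of such requests while keeping at least half of it feasible. This is impossible in a finite network.

### 3.3 Comparing with balls and bins

The usual analyses of two-choice processes declare a bin full at some height. They then use the fact that filling several bins takes several separate groups of balls. For routing this is false, since one group of requests on a common route fills $d$ edges at once, and these edges may block $d$ disjoint alternatives of another request. We therefore never declare an edge full. By (2), a request raises the sum of all prices by at most $\kappa$ times the price of its own route, however many edges that route has.

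## 4 A Typical Price Process

Throughout Sections 4 and 5 we assume the hypothesis of Theorem 1.4. We may also assume that there is at least one type.

### 4.1 Properties of the prices

**Lemma 4.1.** *For every $w\in[0,8]^E$, the sequence $\exp\langle w,z^t\rangle$ is a supermartingale.*

*Proof.* In Step II the sequence is constant. Consider a step of Step I, condition on the past, and write $z=z^{t-1}$. By (2), if the assigned vector is $a$, then $\langle w,z^t\rangle=u+\xi(a)$, where
$$u=\frac{\langle w,z\rangle}{1+\sigma},\qquad \xi(a)=\frac{\kappa}{1+\sigma}\sum_ew_ez_ea_e .$$
Since $\kappa w_e\le1$, we have $0\le\xi(a)\le\langle z,a\rangle$. The inequality $\exp(\xi)\le1+\xi\exp(\xi)$ and condition (1) give
$$\mathbb E\exp\xi(a)\le1+\frac{\kappa}{1+\sigma}\sum_ew_ez_e\sum_{j,a}\pi_jx_{j,a}a_e\exp\langle z,a\rangle\le1+\frac{\kappa\Lambda}{n}u=1+\sigma u.$$
Hence $\mathbb E\exp\langle w,z^t\rangle\le\exp(u+\sigma u)=\exp\langle w,z\rangle$. ∎

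**Claim 4.2.** *The expected congestion of the requests routed in Step I is $O(\log\log m+\log(d/\gamma))$.*

*Proof.* Let $Z=\max_ez^n_e$. Applying Lemma 4.1 to the coordinate vectors gives $\mathbb E\exp(Z)\le m\exp(b)$. By Jensen's inequality, $\mathbb EZ\le2\log m$, and therefore $\mathbb E\log Z\le\log(2\log m)$.

Let $h_e$ be the load placed on $e$ in Step I. We have $1+u\ge2^u$ on $[0,1]$, and $(1+\sigma)^n\le\exp(\kappa\Lambda)$. So (2) gives
$$Z\ge z^n_e\ge b\,2^{\kappa h_e}\exp(-\kappa\Lambda).$$
Consequently
$$\mathbb E\max_eh_e\le\frac{8\log(16d\log^2m)+\Lambda}{\log2},$$
which is of the required order. ∎

### 4.2 Obstructions and the potential

To apply Theorem 3.1 we use the standard device of splitting each type into many copies. Let $N$ be a large integer, let $p=1/N$, and let $\Omega$ be a set of requests containing $\lceil N\mu_j\rceil$ distinct copies of each type $j$.

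**Claim 4.3.** *If $N$ is sufficiently large, then the following hold.*

(i) *There is a family $\mathcal G$ of nonempty subsets of $\Omega$ with $\sum_{G\in\mathcal G}p^{|G|}\le1/2$, such that every subset of $\Omega$ containing no member of $\mathcal G$ is feasible.*

(ii) *Every feasible subset of $\Omega$ has fewer than $\frac N4\min_j\mu_j$ elements.*

*Proof.* Let $j(i)$ denote the type of $i\in\Omega$. By the minimax theorem,
$$\mathrm{OPT}^*(S)=\max_{y\ge0,\ \|y\|=1}\ \sum_{i\in S}\ \min_{a\in\mathcal A_{j(i)}}\langle y,a\rangle .$$
So $\mathrm{OPT}^*$ has the form required in Theorem 3.1, and it is positive on nonempty sets.

As $N\to\infty$, the numbers of requests of the various types in $\Omega_p$ converge in distribution to independent Poisson variables with means $\mu_j$. Their second moments stay bounded, and $\mathrm{OPT}^*(S)\le|S|$. Hence $\mathbb E\,\mathrm{OPT}^*(\Omega_p)$ converges to the expected fractional optimum of this Poisson sample.

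The Poisson sample is obtained by running the arrival process for $Q$ steps, where $Q$ is an independent Poisson variable with mean $n$. Cut these steps into blocks of length at most $n$. By monotonicity and subadditivity, the limit is at most
$$\mathbb E\lceil Q/n\rceil\cdot\frac1{3L}\le\frac2{3L}.$$
Thus $L\,\mathbb E\,\mathrm{OPT}^*(\Omega_p)\le1$ for large $N$, and Theorem 3.1 gives (i). The empty set is not in $\mathcal G$ because $p^0>1/2$.

A feasible set has a fractional routing of total load at most $m$. Its size is therefore at most $m/\min_{j}\min_{a\in\mathcal A_j}\|a\|$. This does not depend on $N$, which proves (ii). ∎

Fix such $N$ and $\mathcal G$. Let $\mathcal J$ be the family of all unions of one or more pairwise disjoint members of $\mathcal G$. Then
$$\sum_{J\in\mathcal J}p^{|J|}\le\sum_{r\ge1}\Big(\sum_{G\in\mathcal G}p^{|G|}\Big)^r\le1. \tag{3}$$

**Claim 4.4.** *Every $W\subseteq\Omega$ has a subset $J\in\mathcal J\cup\{\emptyset\}$ such that $W\setminus J$ is feasible.*

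*Proof.* Let $J$ be the union of a maximal collection of disjoint members of $\mathcal G$ inside $W$. Then $W\setminus J$ contains no member of $\mathcal G$. ∎

Let $\mathcal J_2=\{J\in\mathcal J:\mathrm{OPT}^*(J)\le2\}$. For each $J\in\mathcal J_2$, fix an optimal fractional routing of $J$, and let $\lambda^J$ be its load vector. Then $\lambda^J\in[0,2]^E$ and $\|\lambda^J\|\le d|J|$. These choices are made once and do not depend on the run of the algorithm.

**Definition 4.5.** The *potential* of a price vector $z\ge0$ is
$$\Psi(z)=\sum_{J\in\mathcal J_2}\Big(\frac p4\Big)^{|J|}\Big(\exp\big(4\langle\lambda^J,z\rangle\big)-1\Big).$$
The vector $z$ is *typical* if $\Psi(z)\le1$.

**Lemma 4.6.** *The final price vector $z^n$ is typical with probability at least $1-1/(4\log m)$.*

*Proof.* By Lemma 4.1, $\Psi(z^t)$ is a nonnegative supermartingale. Since $\exp(4bd)\le2$, every integer $r\ge1$ satisfies
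$$4^{-r}\big(\exp(4bdr)-1\big)\le4^{-r}\cdot4bdr\exp(4bdr)\le4bd\,r2^{-r}\le2bd.$$
As $\langle\lambda^J,z^0\rangle\le bd|J|$, it follows from (3) that $\Psi(z^0)\le2bd=1/(4\log m)$. Markov's inequality completes the proof. ∎

## 5 Finding a Safe Plan

The main result of this section is deterministic.

**Proposition 5.1.** *Every typical price vector has a safe plan.*

It rests on the following lemma, whose proof we postpone to Section 5.2.

**Lemma 5.2.** *Let $z$ be typical and let $y\ge0$. Let $H$ be a set of types such that*
$$\langle y,a\rangle\ge\exp(-2\langle z,a\rangle)\qquad\text{for all } j\in H \text{ and } a\in\mathcal A_j. \tag{4}$$
*Then $\mu(H)\le500\|y\|$.*

### 5.1 Summing over scales

We apply Lemma 5.2 at every scale of the dual problem, and truncate the dual vector so that the resulting bounds can be integrated. The truncation is of the kind used in the Marcinkiewicz interpolation theorem.

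*Proof of Proposition 5.1.* Let $z$ be typical. For $y\ge0$, put
$$v_j=\min_{a\in\mathcal A_j}\langle y,a\rangle\exp\langle z,a\rangle .$$
By the minimax theorem, a safe plan exists provided that $\sum_j\mu_jv_j\le\Lambda\|y\|$ for every $y\ge0$. Fix $y$. Define
$$\varphi(u)=\begin{cases}4du^2&\text{if } 0\le u<1/(2d),\\ 2u&\text{if } 1/(2d)\le u<1/(2\gamma),\\ 1/\gamma&\text{if } u\ge1/(2\gamma),\end{cases}$$
and for $r>0$ define the vector $y^{(r)}$ by $y^{(r)}_e=c_e\,\varphi\big(y_e/(rc_e)\big)$.

We claim that the set $H_r=\{j:v_j\ge r\}$ satisfies (4) with $y^{(r)}$ in place of $y$. Take $j\in H_r$ and $a\in\mathcal A_j$. For $e$ in the support of $a$, write $u_e=y_e/(rc_e)$ and $g_e=c_ea_e\in[\gamma,1]$. Let $\theta=\exp(-\langle z,a\rangle)\le1$. We know that $\sum g_eu_e\ge\theta$, and we must show that $\sum g_e\varphi(u_e)\ge\theta^2$.

If some $u_e\ge1/(2\gamma)$, then already $g_e\varphi(u_e)\ge1$. Suppose not. If the edges with $u_e\ge1/(2d)$ contribute at least $\theta/2$ to $\sum g_eu_e$, then $\sum g_e\varphi(u_e)\ge\theta\ge\theta^2$. Otherwise the edges with $u_e<1/(2d)$ contribute at least $\theta/2$. Summing over these edges only, the Cauchy–Schwarz inequality gives
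$$\frac{\theta^2}4\le\Big(\sum g_e\Big)\Big(\sum g_eu_e^2\Big)\le d\sum g_eu_e^2=\frac14\sum g_e\varphi(u_e).$$
This proves the claim.

By Lemma 5.2, $\mu(H_r)\le500\|y^{(r)}\|$. For each edge with $y_e>0$, the substitution $u=y_e/(rc_e)$ gives
$$\int_0^\infty y^{(r)}_e\,\mathrm dr=y_e\int_0^\infty\frac{\varphi(u)}{u^2}\,\mathrm du=y_e\big(2+2\log(d/\gamma)+2\big).$$
Edges with $y_e=0$ contribute nothing. Therefore
$$\sum_j\mu_jv_j=\int_0^\infty\mu(H_r)\,\mathrm dr\le500\big(4+2\log(d/\gamma)\big)\|y\|=\Lambda\|y\|. \qquad ∎$$

### 5.2 Doubling a feasible sample

*Proof of Lemma 5.2.* Let $\nu=\mu(H)$, and suppose that $\nu>500\|y\|$. Then $H$ is nonempty, and so $y\neq0$ by (4). Let $U\subseteq\Omega$ consist of all copies of the types in $H$, so that $|U|\ge N\nu$.

The *deficiency* of a set of requests is the least number of elements whose removal makes it feasible. For $1\le s\le|U|$, let $Y$ be a uniformly random $s$-element subset of $U$, and let $D(s)$ be its expected deficiency. For every $J\subseteq U$,
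$$\mathbb P(J\subseteq Y)\le(s/|U|)^{|J|}\le(sp/\nu)^{|J|}. \tag{5}$$

We start from $s_0=\max\{1,\lfloor\nu/4\rfloor\}$, which satisfies $\nu/8<s_0\le|U|$. If $s_0=1$, then $D(s_0)=0$. If $s_0\ge2$, then $s_0\le\nu/4$, and Claim 4.4 together with (3) and (5) gives
$$D(s_0)\le\sum_{J\in\mathcal J}|J|\,4^{-|J|}p^{|J|}\le\frac14 .$$
In both cases,
$$D(s_0)\le s_0/8. \tag{6}$$

Now let $s=2^is_0\le|U|$ with $i\ge1$, and note that $s/\nu>1/4$. We will prove that
$$D(s)\le2D(s/2)+16\|y\|\sqrt{s/\nu}+\frac18. \tag{7}$$

Consider a set $J\in\mathcal J_2$ with $J\subseteq U$. Its fixed fractional routing puts total weight $|J|$ on vectors that satisfy (4). Since $\lambda^J\in[0,2]^E$, Jensen's inequality gives
$$2\|y\|\ge\langle y,\lambda^J\rangle\ge|J|\exp\Big(-\frac{2\langle z,\lambda^J\rangle}{|J|}\Big).$$
Rearranging,
$$\exp\big(4\langle z,\lambda^J\rangle\big)\ge\Big(\frac{|J|}{2\|y\|}\Big)^{2|J|}.$$
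Call such a set $J$ *large* if $|J|\ge16\|y\|\sqrt{s/\nu}$. For large $J$, the right-hand side is at least $(64s/\nu)^{|J|}$, which exceeds 2. So the term of $J$ in $\Psi(z)$ is at least $\frac12(16sp/\nu)^{|J|}$. Since $\Psi(z)\le1$ and $|J|\le16^{|J|-1}$, we obtain
$$\sum_{J\text{ large}}|J|\,(sp/\nu)^{|J|}\le\frac1{16}\sum_{J\text{ large}}(16sp/\nu)^{|J|}\le\frac18. \tag{8}$$

Split $Y$ uniformly at random into halves $Y_1$ and $Y_2$. Each half is a uniformly random $(s/2)$-element subset of $U$. Let $W_1$ and $W_2$ be largest feasible subsets of $Y_1$ and $Y_2$, and put $W=W_1\cup W_2$. Then $\mathbb E|Y\setminus W|=2D(s/2)$ and $\mathrm{OPT}^*(W)\le2$.

Let $J\subseteq W$ be the set given by Claim 4.4. By monotonicity, $J$ is empty or belongs to $\mathcal J_2$. The deficiency of $Y$ is at most $|Y\setminus W|+|J|$. The outcomes in which $J$ is not large contribute at most $16\|y\|\sqrt{s/\nu}$ to $\mathbb E|J|$. By (5) and (8), the outcomes in which $J$ is large contribute at most $1/8$. This proves (7).

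Divide (7) by $s$ and iterate down to $s_0$. Using (6), $s_0\ge1$ and $s_0>\nu/8$, we get
$$\frac{D(s)}s\le\frac18+\sum_{i\ge1}\Big(\frac{16\|y\|}{\sqrt{2^is_0\nu}}+\frac1{8\cdot2^i}\Big)\le\frac14+16\sqrt8\,(1+\sqrt2)\,\frac{\|y\|}\nu\le\frac14+\frac{110}{500}<\frac12.$$
Take the largest $s\le|U|$ of the form $2^is_0$ with $i\ge 0$, so that $s>|U|/2$. Some $s$-element set has deficiency less than $s/2$. It contains a feasible set of size greater than
$$\frac{|U|}4\ge\frac{N\nu}4\ge\frac N4\min_j\mu_j .$$
This contradicts Claim 4.3(ii). ∎

### 5.3 Combining the two steps

*Proof of Theorem 1.4.* Claim 4.2 bounds the congestion created in Step I.

If Step II is reached, then the frozen vector $z^n$ has no safe plan. By Proposition 5.1 and Lemma 4.6, this happens with probability at most $1/(4\log m)$.

Draw a vector according to $x^0$ for every request, and use it only if that request is routed in Step II. Let $M$ be the congestion of all these default vectors. Claim 1.5 with $\delta=1$ gives
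$$\mathbb E\max\{M-\log m-2,\,0\}\le\mathbb E\exp(M-\log m-2)\le1 .$$
Hence the expected congestion created in Step II is at most
$$\frac{\log m+2}{4\log m}+1\le2 .$$
Adding the two contributions proves the theorem. ∎

## 6 Going back to routing

*Proof of Theorem 1.1.* Multiply every capacity by $3Lk$. This divides all congestions by $3Lk$, so now $\mathbb E[\mathrm{OPT}^*]\le1/(3L)$. Represent a route $R$ of type $j$ by the vector with $a_e=\beta_j/c_e$ for $e\in R$ and $a_e=0$ otherwise. We split the types into two classes and route the classes separately. Each class on its own satisfies $\mathbb E[\mathrm{OPT}^*]\le1/(3L)$.

The types with $\beta_j<1/\log m$ are routed according to their default plan. By Claim 1.5 with $\delta=1/\log m$ and Jensen's inequality, their expected congestion is at most $\delta\log m+2=3$.

The other types form a vector instance with $\gamma=1/\log m$. By Theorem 1.4, their expected congestion is $O(\log\log m+\log d)$. Restoring the capacities completes the proof. ∎

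*Proof of Corollary 1.3.* We use the shortening lemma of Kolman and Scheideler [8], together with their bound on the flow number of a graph. These give a length $d=O(\Delta\alpha^{-1}\log m)$ such that any fractional routing can be replaced by one that uses only paths with at most $d$ edges and has at most twice the congestion. Restrict every request to such paths, and apply Theorem 1.1 with $k=2\,\mathbb E[\mathrm{OPT}]$, where $\mathrm{OPT}$ is the unrestricted optimum. ∎

Theorem 1.2 follows from the next two lemmas, by taking whichever instance gives the larger bound.

**Lemma 6.1.** *There is a unit instance with $m$ edges and $d=1$ in which $\mathbb E[\mathrm{OPT}]=O(1)$, while every on-line algorithm has expected congestion $\Omega(\log\log m)$.*

*Proof.* Let $n=m$, and let each request choose between two independent uniformly random edges. By [2], every on-line algorithm has congestion at least $(1-o(1))\log_2\log m$ with probability $1-o(1)$.

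Let $r\ge6$ be an integer. By Hall's theorem, if $\mathrm{OPT}>r$, then for some $s\ge1$ a set of $s$ edges contains both choices of at least $rs$ requests. This has probability at most
$$\sum_{s=1}^m\binom ms\binom m{rs}\Big(\frac sm\Big)^{2rs}\le\sum_{s\ge1}\big(3(3/r)^r\big)^s=O(2^{-r}).$$
Summing over $r$ gives $\mathbb E[\mathrm{OPT}]=O(1)$. ∎

This example can also be realized in a directed network in which all paths are allowed. Let the $m$ edges have distinct tails and a common head, which is the destination of every request. Give each type its own source, joined to the tails of its two edges. The network has $O(m^2)$ edges, every route has two edges, and no congestion changes.

**Lemma 6.2.** *Let $r\ge2$ be an integer with $r^{r+4}\le d\le m$. There is a unit instance in which $\mathrm{OPT}=1$ always, while every on-line algorithm has expected congestion at least $r/2$.*

*Proof.* We use only $d$ of the edges. Let $q=2r^3$. For every word $\omega\in\{1,\dots,q\}^r$, independently partition these edges into parts $R(\omega,1),\dots,R(\omega,r)$ by placing each edge in a uniformly random part.

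Any $r$ given parts that come from $r$ distinct words have no common edge with probability $(1-r^{-r})^d\le\exp(-r^4)$. The number of such choices is at most
$$(rq^r)^r=\exp\big(r\log r+r^2\log(2r^3)\big)<\exp(r^4).$$
So we may fix the partitions in such a way that any $r$ parts from distinct words have a common edge. In particular, all parts are nonempty.

Let $n=r$, and let the type of a request be uniform in $\{1,\dots,q\}$. The routes of type $j$ are the parts $R(\omega,i)$ with $\omega_i=j$. If the sequence of types is $\omega$, then assigning $R(\omega,t)$ to the $t$-th request gives congestion 1.

Now consider an on-line algorithm, and record for each route it assigns a word from which that route comes. Before any step, the recorded words contain at most $r^2$ letters. Unless the next type is one of these letters, the next route comes from a new word. Hence with probability at least $1-r^3/q=1/2$, the $r$ routes come from distinct words. In that case some edge has load $r$. ∎

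## 7 Concluding Remarks

We have shown that for independent requests from a known distribution, the optimal competitive ratio for routes of polylogarithmic length is $\Theta(\log\log m)$. The upper bound needs no symmetry of the network or of the traffic. Some knowledge of the distribution is necessary. Even for $d=1$, the ratio is $\Omega(\sqrt{\log m})$ when the requests merely arrive in random order [6], or come from an unknown distribution [13].

For longer routes our bounds do not match: the upper bound has $\log d$ where the lower bound has $\log d/\log\log d$. The latter is also the loss in off-line rounding along short paths by the local lemma [9], and we expect it to be the truth. Lemma 6.2 uses prescribed lists of routes. We do not know whether any dependence on the path length is needed when every path between the two endpoints of a request is allowed.

Finally, our argument uses in (1) that all requests have the same distribution. It would be interesting to extend Theorem 1.1 to independent requests with different known distributions.
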